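\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cL}{\mathcal{L}}

\title{\bf The Largest Union of $k$ Chains in the Dominance Lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Abstract}
Order the partitions of $n$ by dominance, and let $c_1(n)+\cdots+c_k(n)$ be the largest size of a union of $k$ chains. Early conjectured that for each $k$, the difference $c_k(n)-c_{k+1}(n)$ is eventually independent of $n$. We prove this by showing that $c_k(n)=c_1(n)-2t_k$, where $t_k$ is the least integer with at least $k$ partitions into triangular numbers. For large $n$ the formula holds whenever $t_k\le n/3000$, and this range is best possible up to the constant. We also find $c_1(n)-c_k(n)$ asymptotically whenever $k\to\infty$ and $\log k=o(\sqrt n)$.

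\section{Introduction}
Let $P_n$ be the set of partitions $\alpha=(\alpha_1\ge\alpha_2\ge\cdots)$ of $n$, padded with zeros. We identify a partition with its diagram, which has $\alpha_i$ boxes in row $i$, and we write $\alpha'$ for its conjugate. For any integer sequence $x$, let $s_i(x)=x_1+\cdots+x_i$. The \emph{dominance order} on $P_n$ is given by $\alpha\ge\beta$ if $s_i(\alpha)\ge s_i(\beta)$ for all $i$. Brylawski~\cite{Brylawski} shows that $P_n$ is a lattice, that conjugation reverses the order, and that if $\alpha$ covers $\beta$, then $\beta$ comes from $\alpha$ by moving one box to a lower row. For $n\ge7$ the lattice is not graded.

Let $U_k(n)$ be the largest size of a union of $k$ chains in $P_n$, and let $c_k(n)=U_k(n)-U_{k-1}(n)$. By a theorem of Greene~\cite{Greene}, valid for every finite poset, $c_1(n)\ge c_2(n)\ge\cdots$. The resulting partition of $|P_n|$ is the \emph{Greene--Kleitman partition} of $P_n$.

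Throughout, we write
\[
n=\frac{m(m+1)}2+r\quad\text{with }0\le r\le m,\qquad h=\frac{m^3-m}{3}+rm.
\]
Greene and Kleitman~\cite{GK} prove that $c_1(n)=h+1$. Early~\cite{EarlyThesis,Early} finds the next two values, showing that $c_1(n)-c_2(n)=c_2(n)-c_3(n)=6$ for large $n$, and proposes the following.

\begin{conjecture}\label{conj}
For large $n$, the difference $c_k(n)-c_{k+1}(n)$ depends only on $k$.
\end{conjecture}

We prove this conjecture and identify all of the differences. Let $q(t)$ be the number of partitions of $t$ into triangular numbers $1,3,6,10,\ldots$, with $q(0)=1$. This function is nondecreasing and unbounded. Let $t_k$ be the least $t\ge0$ with $q(t)\ge k$.

\begin{theorem}\label{exact}
For all sufficiently large $n$ and all $k$ with $t_k\le n/3000$,
\[
c_k(n)=h+1-2t_k.
\]
\end{theorem}

Fixing $k$ gives Conjecture~\ref{conj} in the following form.

\begin{corollary}
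For each $k$, we have $c_k(n)-c_{k+1}(n)=2(t_{k+1}-t_k)$ for all but finitely many $n$.
\end{corollary}

The first values are as follows.
\[
\begin{array}{c|cccccccccc}
k&1&2&3&4&5&6&7&8&9&10\\\hline
t_k&0&3&6&6&9&9&10&12&12&12\\
c_k(n)-c_{k+1}(n)&6&6&0&6&0&2&4&0&0&2
\end{array}
\]

Theorem~\ref{exact} covers $\exp(\Theta(n^{1/3}))$ values of $k$. We will see in the last section that it becomes false if $1/3000$ is replaced by a constant greater than $1/2$. However, an asymptotic version holds much further.

\begin{theorem}\label{asymp}
If $n\to\infty$, $k\to\infty$, and $\log k=o(\sqrt n)$, then
\[
c_1(n)-c_k(n)=\left(\frac{16}{27\pi\,\zeta(3/2)^2}+o(1)\right)(\log k)^3.
\]
\end{theorem}

Since $|P_n|=\exp(\Theta(\sqrt n))$, the only range left out is the one where $k$ is at least a fixed positive power of $|P_n|$.

As in Early's work, we show that elements must be lost near the two ends of the lattice, and then build disjoint chains that lose nothing in between. We also use the two kinds of steps introduced in~\cite{GK}, which move a box to the next row or to the previous column. Our upper bounds come from an explicit strictly monotone function on $P_n$. For the lower bounds, we keep exponentially many chains apart by recording the identity of each chain in the boundary of the diagram.

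\section{Lemmas}
For a finitely supported integer sequence $x$, let $a(x)=\sum_i(i-1)x_i$. If $\alpha\in P_n$, then
\[
a(\alpha)=\sum_{i\ge1}\bigl(n-s_i(\alpha)\bigr),
\]
so $a$ is strictly order-reversing. Define the \emph{weight} of a partition $\mu$ of any size to be $\sum_i i\mu_i$. A column of height $c$ contributes $c(c+1)/2$, so there are $q(t)$ partitions of weight $t$. Now $a(\alpha)$ is the weight of $(\alpha_2,\alpha_3,\ldots)$. Thus at most $q(t)$ elements of $P_n$ have $a(\alpha)=t$, with equality exactly when $2t\le n$.

\begin{lemma}\label{growth}
As $t\to\infty$, we have $\log q(t)\sim\kappa t^{1/3}$, where $\kappa^3=27\pi\zeta(3/2)^2/8$.
\end{lemma}

\begin{proof}
Comparison with an integral shows that as $y\to0^+$,
\[
\log\sum_tq(t)e^{-yt}=\sum_{c\ge1}-\log\left(1-e^{-yc(c+1)/2}\right)\sim Ay^{-1/2},
\]
where $A=\int_0^\infty-\log(1-e^{-u^2/2})\,du=\sqrt{\pi/2}\,\zeta(3/2)$. For any nonnegative sequence $q$, the Tauberian theorem of Hardy and Ramanujan~\cite{HR} turns such an estimate into
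\[
\log\bigl(q(0)+\cdots+q(t)\bigr)\sim3(A/2)^{2/3}t^{1/3}.
\]
Since $q$ is nondecreasing, the same holds for $\log q(t)$.
\end{proof}

Let $\delta=(m,m-1,\ldots,1)$, and let $\one_R$ be the indicator sequence of a set $R$. A \emph{near-staircase} is a partition $\sigma=\delta+\one_R$ with $R\subseteq\{1,\ldots,m+1\}$ and $|R|=r$. Its conjugate is the near-staircase given by the set $\{m+2-i\mid i\in R\}$. The box in row $i$ and column $j$ contributes $i+j-2$ to $a(\sigma)+a(\sigma')$, so
\[
a(\sigma)+a(\sigma')=\sum_{d=0}^{m-1}d(d+1)+rm=h.
\]
Writing $y_+=\max(y,0)$, define a function on $P_n$ by
\[
g_\sigma(\alpha)=a(\sigma)-\sum_{i\ge1}\bigl(s_i(\alpha)-s_i(\sigma)\bigr)_++\sum_{j\ge1}\bigl(s_j(\alpha')-s_j(\sigma')\bigr)_+.
\]

\begin{lemma}\label{grading}
Let $\sigma$ be a near-staircase. Then $g_\sigma$ is strictly order-reversing and takes values in $\{0,\ldots,h\}$. Moreover, $g_\sigma(\alpha)+g_{\sigma'}(\alpha')=h$ for all $\alpha$, and $g_\sigma(\alpha)=a(\alpha)$ if $\alpha\ge\sigma$.
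\end{lemma}

\begin{proof}
The two identities are immediate from the definition. Dropping the last sum gives
\begin{equation}\label{glower}
g_\sigma(\alpha)\ge\sum_{i\ge1}\Bigl(n-\max\bigl(s_i(\alpha),s_i(\sigma)\bigr)\Bigr)\ge0.
\end{equation}
Applying this to $g_{\sigma'}(\alpha')$ gives $g_\sigma(\alpha)\le h$.

Suppose that $\beta$ comes from $\alpha$ by moving the last box of row $i$ to a lower row, and let $j=\alpha_i$. The box lands in a column to the left of column $j$, so
\[
s_i(\beta)=s_i(\alpha)-1,\qquad s_{j-1}(\beta')=s_{j-1}(\alpha')+1.
\]
In passing from $\alpha$ to $\beta$, no term of the first sum in $g_\sigma$ increases and no term of the second decreases. If $s_i(\alpha)>s_i(\sigma)$, then the $i$th term of the first sum decreases.

Otherwise $s_i(\alpha)\le s_i(\sigma)$. Since $\alpha_i=j>\alpha_{i+1}$, the partition $\alpha$ has exactly $s_i(\alpha)-i(j-1)$ boxes in columns $j,j+1,\ldots$. The partition $\sigma$ has at least $s_i(\sigma)-i(j-1)$ boxes there. Therefore $s_{j-1}(\alpha')\ge s_{j-1}(\sigma')$, and the $(j-1)$st term of the second sum increases. In both cases $g_\sigma(\beta)>g_\sigma(\alpha)$.
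\end{proof}

Let $N_t$ be the number of $\alpha\in P_n$ with $g_\sigma(\alpha)=t$. Each level set of $g_\sigma$ is an antichain, so
\begin{equation}\label{upper}
U_k(n)\le\sum_{t=0}^h\min(k,N_t).
\end{equation}

\begin{lemma}\label{levels}
The following hold for every near-staircase $\sigma$.
\begin{enumerate}
\item[(a)] If $n$ is sufficiently large and $t\le0.8n$, then $N_t$ and $N_{h-t}$ are at most $q(t)$. They are less than $q(t)$ if also $t>n/2$.
\item[(b)] If $t\to\infty$ and $t=o(n^{3/2})$, then $N_0+\cdots+N_t$ and $N_{h-t}+\cdots+N_h$ are at most $\exp\bigl((\kappa+o(1))t^{1/3}\bigr)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the identity $g_\sigma(\alpha)+g_{\sigma'}(\alpha')=h$, it suffices to treat the low levels. Let $M=\lfloor9m/10\rfloor$. We claim that if $n$ is large and $g_\sigma(\alpha)<m^3/800$, then $s_i(\alpha)>s_i(\sigma)$ for $1\le i\le M$.

Suppose instead that $s_i(\alpha)\le s_i(\sigma)$. If $i\le m/4$, then $\alpha_i\le s_i(\sigma)/i\le m+1$. Hence for every $p\le m/4$, both $s_p(\alpha)$ and $s_p(\sigma)$ are at most $m(m+1)/4\le n/2$. By \eqref{glower}, $g_\sigma(\alpha)\ge\lfloor m/4\rfloor n/2\ge m^3/800$. If $m/4<i\le M$, then each of the first $i$ terms in \eqref{glower} is at least
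\[
n-s_i(\sigma)\ge\frac{(m-i)^2}2\ge\frac{m^2}{200},
\]
and again $g_\sigma(\alpha)\ge m^3/800$. This proves the claim.

In both parts of the lemma $t<m^3/800$ for large $n$. So if $g_\sigma(\alpha)\le t$, the claim and \eqref{glower} give
\begin{equation}\label{truncated}
t\ge\sum_{i=1}^M\bigl(n-s_i(\alpha)\bigr)=\sum_{p\ge1}\min(p-1,M)\,\alpha_p.
\end{equation}

For (a), note that $M(M+1)/2\sim0.81n$. Thus \eqref{truncated} forces $\alpha$ to have at most $M$ rows. Together with the claim, this gives $\alpha\ge\sigma$, so $g_\sigma(\alpha)=a(\alpha)$. Now apply our count of the partitions with a given value of $a$.

For (b), \eqref{truncated} shows that $(\alpha_2,\ldots,\alpha_M)$ has weight at most $t$, leaving at most $(t+1)q(t)$ choices. It also shows that $(\alpha_{M+1},\alpha_{M+2},\ldots)$ has at most $t/M$ boxes, leaving $\exp(O(\sqrt{t/M}))$ choices. Since $t=o(M^3)$, we have $\sqrt{t/M}=o(t^{1/3})$, and Lemma~\ref{growth} finishes the proof.
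\end{proof}

We now turn to constructing chains. A \emph{row step} moves one box of a partition from some row $p$ to row $p+1$. It is possible when $\alpha_p-\alpha_{p+1}\ge2$, and it increases $a$ by exactly $1$. Call a partition $\xi$ \emph{steep} if
\[
\xi_i-\xi_j\ge j-i-1\qquad\text{whenever }i<j\text{ and }\xi_j>0.
\]
Every near-staircase is steep. Row steps are the moves of the sand pile model~\cite{GolesKiwi}, and the case $\alpha=(n)$ of the next lemma is part of the known description of its configurations~\cite{GMP}.

\begin{lemma}\label{steep}
If $\xi$ is steep and $\alpha\ge\xi$, then there is a chain of row steps from $\alpha$ to $\xi$.
\end{lemma}

\begin{proof}
Assume that $\alpha\ne\xi$ and let $e_p=s_p(\alpha)-s_p(\xi)$, with $e_0=0$. Choose a maximal interval $\{i,\ldots,j\}$ on which $e$ takes its largest value. Then $\alpha_i\ge\xi_i+1$ and $\alpha_{j+1}\le\xi_{j+1}-1$. In particular $\xi_{j+1}>0$, so
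\[
\alpha_i-\alpha_{j+1}\ge\xi_i-\xi_{j+1}+2\ge j-i+2.
\]
Hence $\alpha_p-\alpha_{p+1}\ge2$ for some $p$ with $i\le p\le j$. The row step at $p$ lowers $e_p$ by $1$ and fixes the other values of $e$. Its result therefore still dominates $\xi$, and we can repeat.
\end{proof}

Call a partition \emph{strict} if its nonzero parts are distinct.

\begin{lemma}\label{strict}
Let $\alpha\ge\beta$ be strict partitions of the same integer. Then there are strict partitions $\alpha=\gamma^0\ge\gamma^1\ge\cdots\ge\gamma^d=\beta$ with $s_i(\gamma^j)-s_i(\gamma^{j+1})\le1$ for all $i$ and $j$.
\end{lemma}

\begin{proof}
Let $d=\max_i\bigl(s_i(\alpha)-s_i(\beta)\bigr)$, and define $\gamma=\gamma^j$ by
\[
s_i(\gamma)=\min\bigl(s_i(\alpha),\,s_i(\beta)+d-j\bigr)\qquad(i\ge0).
\]
We only need to check that $\gamma$ is a strict partition. Fix $i\ge1$ and let $\theta\in\{\alpha,\beta\}$ give the minimum at $i$. Then
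\[
\gamma_i-\gamma_{i+1}=2s_i(\gamma)-s_{i-1}(\gamma)-s_{i+1}(\gamma)\ge\theta_i-\theta_{i+1}\ge0.
\]
Since $\gamma$ is eventually zero, it is a partition. If $\gamma_{i+1}>0$, then $s_i(\theta)\le s_i(\gamma)$ is less than the total size. Thus $\theta_{i+1}>0$ and $\theta_i-\theta_{i+1}\ge1$.
\end{proof}

\begin{remark}\label{easy}
We will use three simple facts repeatedly. First, adding a fixed partition row by row to every element of a chain of row steps gives another chain of row steps. Second, if $s_i$ has the same value at both ends of a chain, then it is constant on the chain. In particular, if the two ends agree outside an interval of rows, then the whole chain agrees with them there. Third, if $\eta$ is strict and $x$ is a $0$--$1$ sequence supported on the nonzero rows of $\eta$, then $\eta+x$ is a steep partition.
\end{remark}

\section{Proof of Theorem~\ref{exact}}
Assume that $m\ge50$ and let $w=\lfloor m/50\rfloor$. The lower bounds in both theorems come from the following statement, which we prove in the first three subsections.

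\begin{proposition}\label{linking}
Let $\cL\subseteq P_n$ have at most $2^w$ elements. Suppose that every $\lambda\in\cL$ has at most $w$ rows, has at most $w^2/2$ boxes below its first row, and satisfies $a(\lambda)=T$. Then there are pairwise disjoint chains $C_\lambda$, for $\lambda\in\cL$, such that $C_\lambda$ descends from $\lambda$ to $\lambda'$ and has $h+1-2T$ elements.
\end{proposition}

\subsection{Labels}
We choose a near-staircase $\sigma=\delta+\one_R$ and an integer $z$ according to the size of $r$.
\begin{description}
\item[Case 1: $r<26w$.] Let $z=m-12w$ and choose $R\subseteq\{12w+2,\ldots,m-12w\}$.
\item[Case 2: $r\ge26w$.] Let $z=w$ and choose $R\supseteq\{1,\ldots,13w\}\cup\{m+2-13w,\ldots,m+1\}$.
\end{description}
These choices are possible because $m\ge50w$. In each case, $\sigma'$ satisfies the same condition as $\sigma$. Let
\[
Z=\{z+1,\ldots,z+8w\},\qquad X=\{z+8w+1,\ldots,z+12w\}.
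\]

A \emph{label} is a $0$--$1$ sequence supported on $Z$ which reads either $11000011$ or $00111100$ on each of the $w$ consecutive blocks of length $8$ in $Z$. There are $2^w$ labels. They all have $4w$ ones and the same value of $a$. If $x$ and $y$ are different labels, then
\begin{equation}\label{separated}
|s_i(x)-s_i(y)|=2\quad\text{for some }i,
\end{equation}
namely the second position of a block where they differ. Assign distinct labels $x^\lambda$ to the elements of $\cL$, and let
\[
\alpha^\lambda=\sigma+x^\lambda-\one_X.
\]

We check that $\alpha^\lambda$ is a steep partition of $n$. Its entries are nonnegative. Let $e_i=\alpha^\lambda_i-\delta_i$ for $i\le m+1$. In Case 1, $e_i\in\{0,1\}$ for $i\le z+8w$ and $e_i\in\{-1,0\}$ afterwards. In Case 2, $e_i\in\{1,2\}$ for $i\le z+8w$ and $e_i\in\{0,1\}$ afterwards. Either way $e_j\le e_i+1$ for $i<j$, as required. Also $\alpha^\lambda\ge\sigma$, since $Z$ lies above $X$.

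\subsection{Descending from $\lambda$ to $\alpha^\lambda$}\label{descent}
We construct pairwise disjoint chains of row steps from $\lambda$ to $\alpha^\lambda$, for $\lambda\in\cL$.

Let $\tau^\lambda$ be obtained by subtracting $n-w^2$ from the first part of $\lambda$. Its first part is at least $w^2/2\ge\lambda_2$, so $\tau^\lambda$ is a partition of $w^2$. It has at most $w$ rows, so it dominates the $w\times w$ square $\omega$.

Let $L=z+8w$, so that $w\le L\le m-4w$. Let $\eta^0$ be the sequence with sum $n-w^2-4w$ whose nonzero terms after the first are $L-1,L-2,\ldots,1$. Since
\[
n-\frac{L(L+1)}2\ge4w(m-4w)\ge w^2+4w,
\]
its first term is at least $L$. Thus $\eta^0$ is a strict partition with $L$ rows. Define two strict partitions of $n-4w$ by
\[
\eta^1=\eta^0+\omega,\qquad
\eta^2=\begin{cases}
\delta+\one_{\{1,\ldots,r\}}-\one_X&\text{in Case 1},\\
\delta+\one_{\{1,\ldots,r-4w\}}&\text{in Case 2}.
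\end{cases}
\]
For $2\le i\le L$ we have $\eta^1_i\le m+1-3w-i\le m-i\le\eta^2_i$, and for $i>L$ we have $\eta^1_i=0$. Therefore $\eta^1\ge\eta^2$. Take $\eta^1=\gamma^0\ge\cdots\ge\gamma^d=\eta^2$ from Lemma~\ref{strict}. Each $\gamma^j$ is dominated by $\eta^1$, so it has at least $L$ rows.

Next, $\eta^2+x^\lambda-\alpha^\lambda$ equals $\one_{\{1,\ldots,r\}}-\one_R$ in Case 1 and $\one_{\{1,\ldots,r-4w\}}-\one_{R\setminus X}$ in Case 2. By the choice of $R$, this gives
\begin{equation}\label{last}
\eta^2+x^\lambda\ge\alpha^\lambda,\qquad s_i(\eta^2+x^\lambda)=s_i(\alpha^\lambda)\quad\text{for }z\le i\le z+8w.
\end{equation}

Finally, let $x^0$ be the indicator of the first $4w$ rows of $Z$, so that $s_i(x^0)\ge s_i(x^\lambda)$ for all $i$. The chain for $\lambda$ is made of the following pieces. Each exists by Lemma~\ref{steep} and Remark~\ref{easy}.
\begin{enumerate}
\item Fix one chain of row steps from the one-row partition $(n-w^2)$ to $\eta^0+x^0$, the same for all $\lambda$, and add $\tau^\lambda$ to it. This piece starts at $\lambda$.
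\item Take a chain of row steps from $\eta^0+x^0$ to $\eta^0+x^\lambda$, and add $\tau^\lambda$ to it.
\item Go by row steps from $\tau^\lambda+\eta^0+x^\lambda$ to $\eta^1+x^\lambda$.
\item For $j=0,\ldots,d-1$ in turn, go by row steps from $\gamma^j+x^\lambda$ to $\gamma^{j+1}+x^\lambda$.
\item Go by row steps from $\eta^2+x^\lambda$ to $\alpha^\lambda$.
\end{enumerate}

The function $a$ is linear, and neither $a(\tau^\lambda)=T$ nor $a(x^\lambda)$ depends on $\lambda$. Thus the values of $a$ at the ends of the pieces do not depend on $\lambda$. If two chains share an element, they therefore reach it at the same position of the same piece, with the same $j$ in the case of piece 4. We show that the element and its position determine $\lambda$.

In piece 1, subtracting the element of the fixed chain gives $\tau^\lambda$. In piece 2, only rows in $Z$ change, so the first $w$ rows are those of $\tau^\lambda+\eta^0$. In piece 3, only the first $w$ rows change, so the rows in $Z$ are those of $\eta^0+x^\lambda$. In piece 4, an element $\theta$ satisfies
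\[
s_i(\gamma^j)+s_i(x^\lambda)-1\le s_i(\theta)\le s_i(\gamma^j)+s_i(x^\lambda)\qquad\text{for all }i,
\]
and by \eqref{separated} this can hold for only one label. In piece 5, \eqref{last} shows that the rows in $Z$ are those of $\alpha^\lambda$. Hence the chains are pairwise disjoint.

\subsection{Crossing the middle}
Repeat the construction with $\sigma'$ in place of $\sigma$. This gives disjoint chains from $\lambda$ to $\tilde\alpha^\lambda=\sigma'+x^\lambda-\one_X$. Let $\beta^\lambda$ be the conjugate of $\tilde\alpha^\lambda$. After conjugating, we have disjoint chains descending from $\beta^\lambda$ to $\lambda'$. It remains to join $\alpha^\lambda$ to $\beta^\lambda$.

By Lemma~\ref{steep}, there is a chain $A_\lambda$ from $\alpha^\lambda$ to $\sigma$ with $a(\sigma)-a(\alpha^\lambda)$ steps. Applying the lemma to $\tilde\alpha^\lambda\ge\sigma'$ and conjugating, we get a chain $B_\lambda$ from $\sigma$ to $\beta^\lambda$ with $a(\sigma')-a(\tilde\alpha^\lambda)$ steps. Following $A_\lambda$ and then $B_\lambda$ would send every chain through $\sigma$, so we perform their moves in the opposite order.

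In Case 1, $A_\lambda$ changes only rows $i>m-12w$. The boxes in which $\tilde\alpha^\lambda$ and $\sigma'$ differ lie in the first $12w+1$ columns, so $B_\lambda$ changes only rows $i\le12w+1$. In Case 2, $A_\lambda$ changes only rows $i\le13w$. The boxes in which $\tilde\alpha^\lambda$ and $\sigma'$ differ lie in columns numbered at least $\sigma'_{13w}=m+2-13w$, so $B_\lambda$ changes only rows $i\ge m+2-13w$.

In both cases, the two ranges of rows are disjoint and separated by an unchanged row. We can therefore start at $\alpha^\lambda$, make all the moves of $B_\lambda$, and then make all the moves of $A_\lambda$. Every intermediate sequence is a partition, every move goes down in dominance, and we end at $\beta^\lambda$.

Let $C_\lambda$ be the resulting chain from $\lambda$ to $\lambda'$. It has four parts, whose lengths do not depend on $\lambda$, and its total number of steps is
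\[
\bigl(a(\alpha^\lambda)-T\bigr)+\bigl(a(\sigma')-a(\tilde\alpha^\lambda)\bigr)+\bigl(a(\sigma)-a(\alpha^\lambda)\bigr)+\bigl(a(\tilde\alpha^\lambda)-T\bigr)=h-2T.
\]
Since $\lambda\ge\sigma$ and $\lambda\ge\sigma'$, Lemma~\ref{grading} gives $g_\sigma(\lambda)=T$ and $g_\sigma(\lambda')=h-T$. Hence $g_\sigma$ increases by exactly $1$ at each step, and two of the chains can meet only at the same position.

We already know that they do not meet in the first or fourth part. In the second part, the rows in $Z$ are those of $\alpha^\lambda$, and they determine $\lambda$. In the third part, the rows in the range available to $B_\lambda$ are those of $\beta^\lambda$. These determine $\beta^\lambda$, and hence $\lambda$. This proves Proposition~\ref{linking}.

\subsection{Counting the elements}
Let $n$ be large, let $T=t_k\le n/3000$, and let $\cL=\{\lambda\in P_n\mid a(\lambda)=T\}$. Then $|\cL|=q(T)\le2^w$ by Lemma~\ref{growth}. Since $w(w-1)/2\sim n/2500$, we have $T\le w(w-1)/2$. A partition with $\ell$ rows has $a\ge\ell(\ell-1)/2$, so each $\lambda\in\cL$ has at most $w$ rows. It also has at most $T\le w^2/2$ boxes below its first row. Thus Proposition~\ref{linking} applies.

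Let $e(\lambda)=\lambda_2-\lambda_3$. Extend $C_\lambda$ upward by moving $1,2,\ldots,e(\lambda)$ boxes from row 2 of $\lambda$ to row 1, and downward by the conjugates of these partitions. An element of $\cL$ is determined by $(\lambda_3,\lambda_4,\ldots)$, so the upper extensions are pairwise disjoint, and so are the lower ones. The upper extensions are the only elements $\theta$ of our chains with $a(\theta)<T$, and the lower extensions are the only ones with $a(\theta')<T$. Hence the extended chains are still disjoint. The chain through $\lambda$ now has $h+1-2(T-e(\lambda))$ elements.

For $0\le t\le T$, moving $T-t$ boxes from row 2 to row 1 is a bijection
\[
\{\lambda\in\cL\mid T-e(\lambda)\le t\}\longrightarrow\{\theta\in P_n\mid a(\theta)=t\},
\]
since $2T\le n$. Both sets therefore have $q(t)$ elements. It follows that the numbers $T-e(\lambda)$, in increasing order, are $t_1,\ldots,t_{q(T)}$. Taking the $j$ longest chains gives
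\[
U_j(n)\ge j(h+1)-2(t_1+\cdots+t_j)\qquad\text{for }j\le q(T).
\]
On the other hand, \eqref{upper} and Lemma~\ref{levels}(a) give
\begin{equation}\label{matching}
U_j(n)\le j(h+1)-2\sum_{t=0}^T\bigl(j-q(t)\bigr)_+=j(h+1)-2(t_1+\cdots+t_j).
\end{equation}
The last equality holds because both sums count the pairs $(i,t)$ with $i\le j$ and $q(t)<i$. Subtracting the value for $j=k-1$ from the value for $j=k$ proves Theorem~\ref{exact}.

\section{Proof of Theorem~\ref{asymp}}
Let $S=(\log k/\kappa)^3$, so that $S\to\infty$ and $S=o(n^{3/2})$. Let
\[
D_k=k(h+1)-U_k(n)=\sum_{i=1}^k\bigl(c_1(n)-c_i(n)\bigr).
\]
We will show that $D_k\sim2kS$. The same estimate then applies with $2k$ in place of $k$. The summands are nondecreasing by Greene's theorem, so
\[
\frac{D_k}k\le c_1(n)-c_k(n)\le\frac{D_{2k}-D_k}{k}.
\]
Both bounds are then asymptotic to $2S$, which is the expression in the theorem. Fix $0<\varepsilon<1$.

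\subsection{The lower bound on $D_k$}
Let $t=\lfloor(1-\varepsilon)S\rfloor$. By Lemma~\ref{levels}(b), each of the $t+1$ lowest and $t+1$ highest levels of $g_\sigma$ has $o(k)$ elements. These levels are distinct because $t=o(h)$. Thus \eqref{upper} gives
\[
D_k\ge(2-o(1))(1-\varepsilon)kS.
\]

\subsection{The upper bound on $D_k$}
Let $t=\lceil(1+\varepsilon)S\rceil$, so that $t=o(w^3)$. Call a column of height $c$ \emph{good} if $4t/w^2\le c\le w-1$, and \emph{bad} otherwise.

We first bound the number $B$ of partitions of weight at most $t$ that have only bad columns. For any fixed $y>0$,
\[
\log B\le yt^{1/3}+\sum_{c\text{ bad}}-\log\left(1-e^{-yt^{-2/3}c^2/2}\right).
\]
The function $F(u)=-\log(1-e^{-yu^2/2})$ is decreasing and integrable on $(0,\infty)$. Hence the sum is at most
\[
t^{1/3}\left(\int_0^{4t^{2/3}/w^2}F(u)\,du+\int_{(w-1)/t^{1/3}}^\infty F(u)\,du\right)=o(t^{1/3}).
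\]
Since $y$ is arbitrary, $\log B=o(t^{1/3})$.

A partition is determined by its good columns and its bad columns. By the Pigeonhole Principle, there is some $T\le t$ for which the number of partitions of weight $T$ with only good columns is at least
\[
\frac{q(t)}{(t+1)B}=\exp\bigl((\kappa+o(1))t^{1/3}\bigr)\ge k.
\]
Choose $k$ such partitions $\mu$. Each has at most $w-1$ rows. A good column of height $c$ has weight at least $c\cdot2t/w^2$, so each $\mu$ has at most $w^2/2$ boxes. Also $k\le2^w$, since $\log k=o(\sqrt n)$.

Proposition~\ref{linking} now applies to the $k$ partitions $(n-|\mu|,\mu_1,\mu_2,\ldots)$, where $|\mu|$ is the number of boxes of $\mu$. It gives $U_k(n)\ge k(h+1-2T)$, so
\[
D_k\le2kt=(2+o(1))(1+\varepsilon)kS.
\]
Letting $\varepsilon\to0$ completes the proof of Theorem~\ref{asymp}.

\section{Conclusion}
Some linear bound on $t_k$ is needed in Theorem~\ref{exact}. Take $n$ large, $T=\lfloor n/2\rfloor+1$, and $j=q(T)$. By Lemma~\ref{levels}(a), the levels $T$ and $h-T$ have fewer than $j$ elements, so the inequality in \eqref{matching} is strict. Therefore the formula of Theorem~\ref{exact} fails for some $k$ with $t_k\le\lfloor n/2\rfloor+1$. We have not optimized the constant $1/3000$, and we do not know whether it can be raised to $1/2-o(1)$.

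Theorem~\ref{asymp} shows that $c_k(n)\sim\frac{2\sqrt2}{3}n^{3/2}$ as long as $\log k=o(\sqrt n)$. Since $c_k(n)$ is nonincreasing in $k$, it also shows that this stops being true once $\log k$ is of order $\sqrt n$. We have not determined the asymptotics in that range.

\begin{problem}
Fix $0<x<\pi\sqrt{2/3}$ and let $k=\lfloor e^{x\sqrt n}\rfloor$. Does $c_k(n)/n^{3/2}$ converge as $n\to\infty$? If so, what is the limit as a function of $x$?
\end{problem}

\end{document}
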